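\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\title{Symmetry Adapted Gram Spectrahedra and the Resolvent Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Heaton, Ho\c sten and Shankar describing the symmetry adapted Gram spectrahedron of a smooth symmetric ternary quartic. The invariant Gram matrices of rank three correspond to the roots of the resolvent cubic of a quartic in one variable, and the sign of this cubic determines the shape of the spectrahedron. We also prove their theorem on symmetric ternary sextics without machine computation.
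\end{abstract}

\section{Introduction}

We consider the ways of writing a symmetric form $f\in\R[x_1,x_2,x_3]_{2k}$ as a sum of squares (SOS) that respect its symmetry. Let $m(x)$ be a column vector listing a basis of $\R[x_1,x_2,x_3]_k$, and define $D(\sigma)$ for $\sigma\in S_3$ by $m(\sigma x)=D(\sigma)m(x)$. A \emph{Gram matrix} of $f$ is a real or complex symmetric matrix $Q$ with $f=m^TQm$. It is \emph{invariant} if $D(\sigma)^TQD(\sigma)=Q$ for all $\sigma$. In the monomial basis this says that $Q$ commutes with every $D(\sigma)$. The \emph{symmetry adapted Gram spectrahedron} is
\[
K_f^{S_3}:=\{\,Q \mid Q \text{ is a real, positive semidefinite (PSD), invariant Gram matrix of } f\,\}.
\]
Gram matrices were developed in \cite{CLR}, and their invariant version in \cite{GP}; see \cite{CPSV} for a survey.

Heaton, Ho\c sten and Shankar showed that for a smooth SOS quartic this set is bounded by a parabola and a hyperbola, which meet in two matrices of rank three \cite[Theorem 5.1]{HHS}. Their proof, the only one we know, computes a change of basis by a general algorithm and obtains two conics depending on four parameters. It then applies B\'ezout's theorem, removes a point at infinity, classifies each conic, locates it with respect to two tangent lines, and describes the real intersection for generic $f$ by means of figures.

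Our proof works in coordinates that diagonalize the $3$-cycle. There both conics are graphs of functions, and the gap between the graphs is, up to a simple factor, the resolvent cubic of the restriction of $f$ to the line $x_2=x_3$. This one identity replaces the projective geometry and the analysis of the conics. It also shows that for every smooth $f$ the three intersection points are distinct, which B\'ezout's theorem alone does not give.

The ingredients are old. The coordinates give the classical normal form of a quartic with $S_3$ symmetry \cite[Section 6.5]{Dol}. Block diagonalization by Schur's lemma is the method of \cite{GP}, and the two conics are those of \cite{HHS}. The line $x_2=x_3$ is a known test set for nonnegativity of symmetric ternary quartics \cite{Tim}. The closest earlier idea is due to Pfister and Scheiderer \cite{Pf,PS}, who use the resolvent cubic with respect to one variable to decide when a ternary quartic is a sum of three squares. We do not rely on any of these results.

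Section~\ref{sec:prelim} writes down the bases and recalls the resolvent cubic. Section~\ref{sec:quartics} proves the quartic theorem. Section~\ref{sec:sextics}, which is not needed for quartics, treats the other main theorem of \cite{HHS}: for a generic symmetric SOS ternary sextic, $K_f^{S_3}$ has an extreme point of rank four.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetry adapted bases for $S_3$}

A real change of basis acts on Gram matrices by a congruence. This preserves invariance, rank and positive semidefiniteness, so we may choose $m$ freely. With $\omega=e^{2\pi i/3}$, take the linear coordinates
\[
t=x_1+x_2+x_3,\qquad w=x_1+\omega x_2+\omega^2x_3,\qquad \bar w=x_1+\omega^2x_2+\omega x_3,
\]
and write forms as $f(t,w,\bar w)$. Conjugation, $\re$ and $\im$ act on the coefficients of polynomials in $x$. The group $S_3$ fixes $t$ and is generated by
\[
(w,\bar w)\mapsto(\omega w,\omega^{-1}\bar w)\qquad\text{and}\qquad (w,\bar w)\mapsto(\bar w,w).
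\]
Hence the symmetric forms have the basis $t^i\re(w^j\bar w^l)$ with $j-l\in\{0,3,6,\dots\}$. We put
\[
u=w\bar w,\qquad v=\re w^3,
\]
and use the following bases of the quadrics and the cubics, where $\re$ and $\im$ apply entrywise:
\begin{align}
m&=\big(t^2,\ u;\ \ \re(tw,\ \bar w^2);\ \ \im(tw,\ \bar w^2)\big)^T,\label{eq:basis2}\\
m&=\big(t^3,\ tu,\ v;\ \ \re(t^2w,\ t\bar w^2,\ uw);\ \ \im(t^2w,\ t\bar w^2,\ uw);\ \ \im w^3\big)^T.\label{eq:basis3}
\end{align}

\begin{prop}\label{prop:blocks}
The invariant symmetric matrices are the block diagonal symmetric matrices $A\oplus B\oplus B$ in the basis \eqref{eq:basis2}, and $A\oplus B\oplus B\oplus(\lambda)$ in the basis \eqref{eq:basis3}. The blocks are marked by the semicolons.
\end{prop}

\begin{proof}
The first group of basis elements is symmetric, and $\im w^3$ is alternating. The others form pairs $(\re\mu,\im\mu)$ on which the generators act by $\mu\mapsto\omega\mu$ and $\mu\mapsto\bar\mu$. So every pair carries the standard representation, with the same orthogonal matrices. As each $D(\sigma)$ is orthogonal, invariance means commuting with all $D(\sigma)$. By Schur's lemma, this holds exactly when the entries linking nonisomorphic representations vanish and the $2\times2$ block linking any two pairs is scalar.
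\end{proof}

\subsection{The resolvent cubic}

The next fact is part of the solution of the quartic equation by Ferrari and Descartes.

\begin{prop}\label{prop:resolvent}
If $g(t)=t^4+bt^2+2ct+d$ has four distinct roots $\alpha_1,\dots,\alpha_4$, then
\[
R(p)=p(p-b)^2-4dp+4c^2
\]
has three distinct roots, namely $-(\alpha_1+\alpha_j)^2$ for $j=2,3,4$.
\end{prop}

\begin{proof}
The roots of $g$ sum to zero, so $g=(t^2-\kappa t+r)(t^2+\kappa t+s)$ with $\kappa=\alpha_1+\alpha_j$. Then $b+\kappa^2=r+s$, $2c=\kappa(r-s)$ and $d=rs$, which gives $R(-\kappa^2)=0$. The three values are distinct because
$(\alpha_1+\alpha_2)^2-(\alpha_1+\alpha_3)^2=(\alpha_2-\alpha_3)(\alpha_1-\alpha_4)$, and likewise for the other two differences.
\end{proof}

\section{Ternary Symmetric Polynomials}

\subsection{Symmetric Ternary Quartics}\label{sec:quartics}

A ternary quartic is \emph{smooth} if its complex projective curve is nonsingular. Such a quartic has $63$ complex Gram matrices of rank three, and $8$ of them are PSD when the quartic is nonnegative \cite{PRSS,PSV}. We find the invariant ones directly, without using these counts. Every real symmetric quartic can be written uniquely as
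\begin{equation}\label{eq:f}
f=at^4+bt^2u+2ctv+du^2,\qquad a,b,c,d\in\R.
\end{equation}

\begin{prop}\label{prop:quartic}
The invariant Gram matrices of $f$ are the matrices $A\oplus B\oplus B$ with
\[
A=\begin{pmatrix}a&\frac{b-p}{2}\\[2pt] \frac{b-p}{2}&d-q\end{pmatrix},\qquad
B=\begin{pmatrix}p&c\\ c&q\end{pmatrix},
\]
where $p$ and $q$ are arbitrary.
\end{prop}

\begin{proof}
We have $|tw|^2=t^2u$, $\re(tw\cdot w^2)=tv$ and $|\bar w^2|^2=u^2$. So a matrix as in Proposition~\ref{prop:blocks} represents
$A_{11}t^4+(2A_{12}+B_{11})t^2u+2B_{12}tv+(A_{22}+B_{22})u^2$. Compare this with \eqref{eq:f}.
\end{proof}

We now come to the main theorem. A \emph{vertex} of a planar convex body is a corner, that is, a point with a two-dimensional normal cone.

\begin{theorem}[{\cite[Theorem 5.1]{HHS}}]\label{thm:quartic}
Let $f$ be a smooth real symmetric ternary quartic.
\begin{enumerate}
\item[a)] Exactly three complex invariant Gram matrices of $f$ have rank $3$.
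\item[b)] If $f$ is SOS, then exactly two of them are PSD. The spectrahedron $K_f^{S_3}$ has dimension two, and these two matrices are its only vertices. Its boundary consists of an arc of a parabola and an arc of a hyperbola joining them. Away from the vertices, the rank is $5$ on the parabola and $4$ on the hyperbola.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a=0$ then $f$ lies in the ideal $(w,\bar w)^2$, and if $c=0$ then $f$ lies in $(t,w)^2$. Either would make $f$ singular, so $a,c\neq0$. Dividing by $a=f(1,0,0)$, which is positive when $f$ is SOS, we may assume $a=1$. The polynomial
\[
g(t)=f(t,1,1)=t^4+bt^2+2ct+d
\]
has distinct roots. Indeed, at a multiple root we would have $f=f_t=0$, and $f_w=f_{\bar w}$ by symmetry. Euler's identity $4f=tf_t+f_w+f_{\bar w}$ would then make all three partial derivatives vanish.

a) In Proposition~\ref{prop:quartic} both $A$ and $B$ are nonzero. Thus $\rank Q=\rank A+2\rank B$ equals $3$ exactly when $\det A=\det B=0$. These two equations define a parabola and a hyperbola,
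\[
q=d-\frac{(p-b)^2}{4}\qquad\text{and}\qquad q=\frac{c^2}{p},
\]
and the gap between them is
\begin{equation}\label{eq:gap}
d-\frac{(p-b)^2}{4}-\frac{c^2}{p}\;=\;-\frac{R(p)}{4p}.
\end{equation}
By Proposition~\ref{prop:resolvent}, $R$ has three distinct roots. They are nonzero since $R(0)=4c^2$. Hence the curves meet in exactly three points.

b) If $f$ is SOS then $g\ge0$ on $\R$. Its roots are simple, so none is real. They sum to zero, so they have the form $\xi\pm i\eta$ and $-\xi\pm i\zeta$ with $\xi\in\R$ and $\eta,\zeta>0$. By Proposition~\ref{prop:resolvent}, the roots of $R$, which we know to be nonzero, are
\[
p_0=-4\xi^2\;<\;0\;<\;p_1=(\eta-\zeta)^2\;<\;p_2=(\eta+\zeta)^2.
\]
Since $a=1$ and $c\ne0$, the matrices $A$ and $B$ are both PSD exactly when
\[
p>0\qquad\text{and}\qquad \frac{c^2}{p}\;\le\; q\;\le\; d-\frac{(p-b)^2}{4}.
\]
For $p>0$, the gap \eqref{eq:gap} is positive on $(p_1,p_2)$, has simple zeros at $p_1$ and $p_2$, and is negative elsewhere. So $K_f^{S_3}$ is the two-dimensional region between the two graphs over $[p_1,p_2]$. It contains the rank three points over $p_1$ and $p_2$, but not the one over $p_0$. The two arcs are smooth and cross transversally at their endpoints, so these endpoints are the only vertices. At the other points of the parabola $\rank Q=1+2\cdot2=5$, and at the other points of the hyperbola $\rank Q=2+2\cdot1=4$.
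\end{proof}

\begin{ex}
For $f=t^4+3t^2u-6tv+10u^2$, the roots of $g$ are $1\pm i$ and $-1\pm2i$. Hence $R(p)=(p+4)(p-1)(p-9)$. The vertices are $(p,q)=(1,9)$ and $(9,1)$, and they give the sums of three squares
\[
f=(t^2+u)^2+|tw-3\bar w^2|^2=(t^2-3u)^2+|3tw-\bar w^2|^2.
\]
\end{ex}

\subsection{Symmetric Ternary Sextics}\label{sec:sextics}

We restrict to the same line $w=\bar w$. The symmetric sextics have the basis
\[
t^6,\quad t^4u,\quad t^3v,\quad t^2u^2,\quad tuv,\quad u^3,\quad v^2,
\]
because $\re w^6=2v^2-u^3$. At $(t,w,\bar w)=(1,s,s)$ these become $1,s^2,s^3,s^4,s^5,s^6,s^6$. A symmetric sextic $f$ is therefore determined by $h(s)=f(1,s,s)$ together with its coefficient $e$ of $u^3$. Note that $h$ has no linear term.

The same substitution sends the first two groups in \eqref{eq:basis3} to $(1,s^2,s^3)$ and $(s,s^2,s^3)$, and the other basis elements to zero. Accordingly, we index $A$ by $\{0,2,3\}$ and $B$ by $\{1,2,3\}$. We identify both with $4\times4$ matrices indexed by $\{0,1,2,3\}$, filling in zeros.

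\begin{prop}\label{prop:sextic}
The matrix $Q=A\oplus B\oplus B\oplus(\lambda)$ is a Gram matrix of $f$ if and only if $A+B$ is a Gram matrix of $h$ in the basis $(1,s,s^2,s^3)$ and $B_{33}+\lambda=e$.
\end{prop}

\begin{proof}
The restriction of the symmetric sextic $m^TQm$ to $(1,s,s)$ has Gram matrix $A+B$. Its restriction to $t=0$ is $A_{33}v^2+B_{33}u^3+\lambda(u^3-v^2)$, so its coefficient of $u^3$ is $B_{33}+\lambda$.
\end{proof}

The proof of \cite[Theorem 5.2]{HHS} excludes rank three by four Gr\"obner basis eliminations, one of which produces a polynomial with $6672$ terms. A standard dimension count, as in \cite[Proposition 3.2]{CPSV}, is enough for this. We also construct an invariant PSD Gram matrix of rank at most four, a step not carried out in that proof.

\begin{theorem}
Let $f$ be a symmetric SOS ternary sextic. Then $K_f^{S_3}$ has an extreme point of rank at most $4$. If $f$ is generic, then $K_f^{S_3}$ contains no matrix of rank less than $4$, so this extreme point has rank exactly $4$.
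\end{theorem}

\begin{proof}
If $\rank Q\le3$, then the ranks of $(A,B,\lambda)$ are bounded by one of
\[
(3,0,0),\qquad(2,0,1),\qquad(1,1,0),\qquad(0,1,1).
\]
Symmetric $3\times3$ matrices of rank at most $1,2,3$ form varieties of dimension $3,5,6$. So these four families have dimensions $6,6,6,4$. The sextics they represent thus lie in a proper algebraic subset of the $7$-dimensional space of symmetric sextics. This proves the lower bound.

For the upper bound, let $G$ be any PSD Gram matrix of $h$, and let $\gamma$ be its column of index $1$. Complete the square by setting
\[
B=\gamma\gamma^T/G_{11},\qquad A=G-B,\qquad \lambda(G)=e-B_{33},
\]
with $B=0$ if $G_{11}=0$, in which case $\gamma=0$. Both $A$ and $B$ are PSD, their ranks sum to $\rank G$, and $\rank B\le1$. Row $1$ of $A$ vanishes. Row $0$ of $B$ vanishes too, since $2G_{01}$ is the linear coefficient of $h$. By Proposition~\ref{prop:sextic} we obtain an invariant Gram matrix of $f$. It is PSD of rank at most $4$ provided that
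\begin{equation}\label{eq:goal}
\rank G\le2\ \text{ and }\ \lambda(G)\ge0,\qquad\text{or}\qquad \rank G\le3\ \text{ and }\ \lambda(G)=0.
\end{equation}

To find such a $G$, average a PSD Gram matrix of $f$ over $S_3$. This gives a point of $K_f^{S_3}$, with blocks $A',B',\lambda'$, and shows that $e\ge B'_{33}\ge0$. The Gram matrix $G'=A'+B'$ of $h$ has the same column $1$ as the PSD matrix $B'$, so $\lambda(G')\ge e-B'_{33}\ge0$. The nonnegative univariate polynomial $h$ is a sum of two squares, so it also has a PSD Gram matrix $G''$ of rank at most $2$. If $\lambda(G'')\ge0$, then $G''$ satisfies \eqref{eq:goal}.

Otherwise $G''_{11}>0$, and $\lambda$ is continuous on the segment from $G'$ to $G''$. This is clear if $G'_{11}>0$, and if $G'_{11}=0$ then $\lambda$ is affine on the segment. Hence $\lambda(G)=0$ at some point $G$ of the segment. Now add $\tau$ to $G_{03}$ and $G_{30}$, and subtract $\tau$ from $G_{12}$ and $G_{21}$. This changes neither the polynomial represented nor $\lambda$. There is a largest $\tau\ge0$ for which the matrix is PSD, and at that value it is singular. It then satisfies \eqref{eq:goal}.

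Finally, a matrix $Q$ of least rank in $K_f^{S_3}$ is an extreme point. For suppose $Q\pm E\in K_f^{S_3}$ with $E\ne0$. Then $\ker Q\subseteq\ker E$, and $E$ is not PSD because it represents the zero polynomial. So the ray $Q+\tau E$, $\tau\ge0$, has a last point in $K_f^{S_3}$, and that point has smaller rank than $Q$, a contradiction.
\end{proof}

\end{document}
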